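\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\dv}{div}
\newcommand{\bR}{\mathbb R}
\newcommand{\mC}{\mathcal C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mF}{\mathcal F}
\newcommand{\bfD}{\mathbf D}
\newcommand{\kt}{\hat{\mathfrak t}}
\newcommand{\del}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{d\varpi}

\begin{document}

\title[A short proof of existence and non uniqueness of cscS metrics]{A short proof of existence and non uniqueness of toric Sasaki metrics with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
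We give short proofs of two theorems of Legendre on toric contact manifolds of Reeb type. The first provides a Reeb vector field with vanishing transversal Futaki invariant. The second concerns $5$--manifolds whose moment cone has $4$ facets: they carry finitely many rays of toric Sasaki metrics of constant scalar curvature, at least one, and sometimes non isometric ones. We construct these metrics by one formula, valid for all quadrilaterals, using the bilinear parametrization by a square. The number of rays is the number of fixed points of a map of an interval, and this lowers Legendre's bound from $7$ to the optimal value $3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about Sasaki metrics of constant scalar curvature (cscS metrics) on a compact co-oriented toric contact manifold of Reeb type $(N^{2n+1},\bfD,\hat T)$, $n>1$. We call a Sasaki metric \emph{toric} if it is compatible with $\bfD$ and invariant under $\hat T$. Rescaling the Reeb vector field deforms a cscS metric into a ray of cscS metrics, its \emph{transversal homotheties}. The problem is to decide whether toric rays exist and to count them, up to contactomorphisms commuting with $\hat T$.

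The Reeb vector field of a cscS metric has vanishing transversal Futaki invariant \cite{BGS}. For toric Sasaki--Einstein metrics, Martelli, Sparks and Yau \cite{MSY} located this vector field by minimizing the volume, and Futaki, Ono and Wang \cite{FOW} produced the metric. Legendre \cite{Leg} treated arbitrary toric contact structures of Reeb type and discovered that uniqueness can fail. We reprove the two main theorems of her paper.

\begin{theorem}\label{thmFutaki}
On every compact co-oriented toric contact manifold of Reeb type, the transversal Futaki invariant, restricted to the Lie algebra of the torus, vanishes along some ray of Reeb vector fields.
\end{theorem}

\begin{theorem}\label{thmQuad}
Suppose in addition that $\dim N=5$ and that the moment cone has $4$ facets. Then the number of rays of toric cscS metrics is at least $1$ and at most $3$.

If $p,q$ are coprime positive integers with $p>5q$, the Wang--Ziller manifold $M^{1,1}_{p,q}$, with its standard toric contact structure, has exactly $3$ such rays. Two of them are such that no metric of the first is isometric to a metric of the second.
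\end{theorem}

The upper bound in \cite{Leg} is $7$. Boyer and T{\o}nnesen-Friedman \cite[Example 3.2]{BT} have the bound $3$ inside a $2$--dimensional subcone of the Reeb cone of certain $S^3$--bundles over $S^2$. We do not know an earlier proof of it for the whole Reeb cone.

Our proof of Theorem~\ref{thmFutaki} keeps Legendre's idea, which is to minimize the total scalar curvature at fixed volume and to compare the two by the divergence theorem. Integrating over the cone, as in \cite{MSY2}, removes the changes of variables and the expansions over edges and vertices. The theorem has been extended beyond the toric case by Boyer, Huang and Legendre \cite{BHL}, using localization.

The main simplification concerns Theorem~\ref{thmQuad}. In \cite{Leg} the metrics are taken from a separate paper \cite{TGQ}, where generic quadrilaterals, trapezoids and parallelograms are handled by three constructions: orthotoric metrics \cite{ACG}, Calabi's metrics \cite{Cal}, and products. One can also appeal to the ambitoric theory of Apostolov, Calderbank and Gauduchon \cite{ACG2}, or combine a stability check with Donaldson's existence theorem \cite{Don2}. We use none of these results. Instead, we parametrize the quadrilateral bilinearly by a square, as is done for finite elements. The Jacobian $J$ is an affine function, and the labels determine two positive cubics $A(x)$, $B(y)$ and a metric of scalar curvature $-(A''+B'')/J$. One integral over the square shows that this is constant when the Futaki invariant vanishes. The metrics themselves are those of \cite{TGQ}, and the coordinates are an instance of the separable coordinates of \cite{ACG2}, developed further by P\'u\v{c}ek \cite{Puc}. What we add is a normalization that needs no case distinction, no linear system for the coefficients and no positivity analysis. Finally, we tell the Wang--Ziller metrics apart by one Ricci eigenvalue, in place of the argument of \cite{Leg} with isometry groups and manifolds carrying several Sasaki structures.

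Section~\ref{secReview} states the standard facts that we quote, none of which asserts the existence of a cscS metric. Theorem~\ref{thmFutaki} is proved in Section~\ref{secReeb} and Theorem~\ref{thmQuad} in Section~\ref{secQuad}. These two sections are independent.

\section{Toric Sasaki metrics: A short review}\label{secReview}

\subsection{Cones, polytopes and potentials}
Let $\kt$ be the Lie algebra of $\hat T$. The moment cone of $N$ is a strictly convex polyhedral cone
$$\mC=\{L_1\geq 0,\dots,L_d\geq 0\}\subset\kt^*,$$
where the \emph{labels} $L_l\in\kt$ are the primitive inward normals to its facets \cite{Ler}. The \emph{Reeb cone} $\mC^*_+$ consists of the $b\in\kt$ that are positive on $\mC\setminus\{0\}$. For such a $b$, the slice $\Delta_b=\mC\cap\{b=1\}$ is a compact simple polytope, labeled by the restrictions of the $L_l$.

On a labeled polytope $\Delta$ we use affine coordinates $\mu=(\mu_1,\dots,\mu_n)$ and the Lebesgue measure $\vol$. The boundary measure $d\sigma$ is defined on the facet $\{L_l=0\}$ by $|dL_l\wedge d\sigma|=\vol$.

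\begin{definition}\label{defPot}
The set $\mS(\Delta)$ of \emph{symplectic potentials} consists of the smooth functions $\phi$ on the interior of $\Delta$ such that $G=\Hess\phi$ is positive definite, $\phi-\frac12\sum_l L_l\log L_l$ extends smoothly to $\Delta$, and $\det G\cdot\prod_l L_l$ extends to a smooth positive function on $\Delta$. We write $H=G^{-1}$.
\end{definition}

We quote the Sasaki form of the Guillemin--Abreu correspondence. It is due to Martelli--Sparks--Yau \cite[\S2]{MSY} and Abreu \cite[\S5]{Abr2}, who state it for the potential $b\,\phi(\,\cdot\,/b)+\frac12 b\log b$ on $\mC$. See \cite[\S2.2]{LST} for a statement on the polytope.

\begin{proposition}\label{propDict}
The Reeb vector field of a toric Sasaki metric is induced by some $b\in\mC^*_+$. For each $b$, these metrics, up to contactomorphisms commuting with $\hat T$, correspond bijectively to the elements of $\mS(\Delta_b)$ modulo affine functions. Up to a fixed constant factor, the transversal K\"ahler metric is $\sum G_{ij}\,d\mu_i d\mu_j+\sum H_{ij}\,dt_i dt_j$ in action-angle coordinates.
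\end{proposition}

Let $Y$ be the vector field on $\Delta_b$ with components $Y_j=\sum_i\del H_{ij}/\del\mu_i$. Since $Y_j=\sum_i H_{ij}\,\del\log\det H/\del\mu_i$, the Ricci form of the metric above is
$$-\tfrac12dd^c\log\det H=-\tfrac12\sum_j dY_j\wedge dt_j .$$
Its Ricci eigenvalues are therefore those of the matrix
\begin{equation}\label{eqRic}
-\tfrac12\left(\del Y_j/\del\mu_k\right),
\end{equation}
each counted twice. The trace gives Abreu's formula \cite{Abr1} for the scalar curvature, $S(\phi)=-\dv Y$.

The Ricci endomorphism of the Sasaki metric is $2n$ on the Reeb direction, and on $\bfD$ it is the transversal one minus $2$; see \cite{BG}. So the Sasaki metric is cscS exactly when $S(\phi)$ is constant. A transversal homothety replaces $b$ by $b/\lambda$ and multiplies the transversal metric by $\lambda>0$.

\subsection{The Futaki invariant and uniqueness}
We also quote Donaldson's integration by parts formula \cite[Lemma 3.3.5]{Don1}, whose proof does not involve the lattice. For $\phi\in\mS(\Delta)$ and $f\in C^\infty(\Delta)$,
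\begin{equation}\label{eqParts}
\int_\Delta\tr(H\Hess f)\,\vol=2\int_{\del\Delta}f\,d\sigma-\int_\Delta S(\phi)f\,\vol .
\end{equation}
Taking $f=1$ shows that the mean value $\bar S$ of $S(\phi)$ is independent of $\phi$. Up to a nonzero factor, the restricted transversal Futaki invariant of $b$ is the linear form on affine functions
\begin{equation}\label{eqFut}
\mF_b(a)=\int_{\Delta_b}(S(\phi)-\bar S)\,a\,\vol=2\int_{\del\Delta_b}a\,d\sigma-\bar S\int_{\Delta_b}a\,\vol .
\end{equation}
Thus \emph{$\mF_b=0$ if and only if $(\Delta_b,\vol)$ and $(\del\Delta_b,d\sigma)$ have the same barycenter}. This condition depends only on the ray of $b$, and it holds if some $S(\phi)$ is constant.

The following uniqueness statement is due to Guan \cite{Guan}; see also \cite{Don1}.

\begin{lemma}\label{lemUniq}
If $\phi_0,\phi_1\in\mS(\Delta)$ and both $S(\phi_0)$ and $S(\phi_1)$ are constant, then $\phi_1-\phi_0$ is affine.
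\end{lemma}

\begin{proof}
Both constants equal $\bar S$, and $f=\phi_1-\phi_0$ is smooth on $\Delta$. Subtracting the two instances of \eqref{eqParts} gives $\int_\Delta\tr\big((H_0-H_1)(G_1-G_0)\big)\vol=0$. The integrand is $\sum_i(\lambda_i+\lambda_i^{-1}-2)$, where the $\lambda_i>0$ are the eigenvalues of $G_1$ with respect to $G_0$. Hence all $\lambda_i=1$ and $G_0=G_1$.
\end{proof}

\section{The Futaki invariant on the Reeb cone}\label{secReeb}

Fix a Lebesgue measure $d\hat\varpi$ on $\kt^*$, and define $d\hat\sigma$ on the facet $F_l=\mC\cap\{L_l=0\}$ by $|dL_l\wedge d\hat\sigma|=d\hat\varpi$. Consider the smooth positive functions on $\mC^*_+$
$$V(b)=\int_\mC e^{-b}\,d\hat\varpi,\qquad Z_l(b)=\int_{F_l}e^{-b}\,d\hat\sigma,\qquad Z=\sum_l Z_l .$$

\begin{proof}[Proof of Theorem~\ref{thmFutaki}]
We minimize $Z$ on $\Sigma=\{V=1\}$. This is a nonempty smooth hypersurface of $\mC^*_+$, because $V$ is homogeneous of degree $-n-1$. The divergence theorem, applied to $e^{-b}v$ for each constant vector $v\in\kt^*$, gives
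$$V(b)\,b=\sum_l Z_l(b)\,L_l .$$
So $|b|\leq Z(b)\max_l|L_l|$ on $\Sigma$, and some minimizing sequence converges in $\kt$. By Fatou's lemma its limit $b$ satisfies $\int_\mC e^{-b}d\hat\varpi\leq1$. If $b(v)\leq 0$ for some $v\in\mC\setminus\{0\}$, translating a ball in $\mC$ by large multiples of $v$ would make this integral infinite. Thus $b\in\mC^*_+$, and $b$ is a minimum of $Z$ on $\Sigma$.

At $b$ we have $dZ=\lambda\,dV$ for some $\lambda\in\bR$, that is,
$$\int_{\del\mC}a\,e^{-b}\,d\hat\sigma=\lambda\int_\mC a\,e^{-b}\,d\hat\varpi\qquad\text{for all }a\in\kt .$$
Write the points of $\mC$ as $\tau\mu$ with $\tau\geq0$ and $\mu\in\Delta_b$. For a suitable scaling of $\vol$ we have $d\hat\varpi=\tau^n d\tau\,\vol$ and $d\hat\sigma=\tau^{n-1}d\tau\,d\sigma$. Integrating in $\tau$ gives
$$\int_{\del\Delta_b}a\,d\sigma=(n+1)\lambda\int_{\Delta_b}a\,\vol .$$
Every affine function on $\Delta_b$ is the restriction of some $a\in\kt$, so the two barycenters agree and $\mF_b=0$.
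\end{proof}

\section{Cones over quadrilaterals}\label{secQuad}

\subsection{One metric for all quadrilaterals}\label{ssMetric}
Let $\Delta\subset\bR^2$ be a labeled convex quadrilateral and let $Q=[-1,1]^2$. Let
$$\psi(x,y)=m_0+x\,m_1+y\,m_2+xy\,m_3\qquad(m_i\in\bR^2)$$
be the map sending the corners of $Q$ to the vertices of $\Delta$, both taken counterclockwise. Its Jacobian
$$J=\det(\psi_x,\psi_y)=\det(m_1+y\,m_3,\;m_2+x\,m_3)$$
is an \emph{affine} function of $(x,y)$. By convexity of $\Delta$ it is positive at the corners, hence on $Q$. Since $\psi$ is quadratic, $\psi(P)-\psi(P')=d\psi_{(P+P')/2}(P-P')$, so $\psi$ is injective on $Q$. It maps $\del Q$ onto $\del\Delta$, and is therefore a diffeomorphism from $Q$ to $\Delta$. We use $(x,y)$ as coordinates on $\Delta$, so that $\vol=J\,dx\,dy$.

The coordinate curves are straight lines. For $\xi,\eta\in[-1,1]$ they are the zero sets of the functions
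\begin{equation}\label{eqLines}
\begin{split}
\ell_\xi(\mu)&=\det\big(\mu-\psi(\xi,0),\,\psi_y(\xi,0)\big)=(x-\xi)\,J(\xi,y),\\
k_\eta(\mu)&=\det\big(\psi_x(0,\eta),\,\mu-\psi(0,\eta)\big)=(y-\eta)\,J(x,\eta),
\end{split}
\end{equation}
which are affine in $\mu=\psi(x,y)$. Let $L_\pm$ and $K_\pm$ be the labels of the edges $x=\pm1$ and $y=\pm1$. There are constants $\alpha_\pm,\beta_\pm>0$ with $\ell_{\pm1}=\mp\alpha_\pm L_\pm$ and $k_{\pm1}=\mp\beta_\pm K_\pm$, that is,
\begin{equation}\label{eqLabels}
\alpha_\pm L_\pm=(1\mp x)\,J(\pm1,y),\qquad \beta_\pm K_\pm=(1\mp y)\,J(x,\pm1).
\end{equation}
Put
\begin{equation}\label{eqAB}
\begin{split}
A(x)&=\tfrac12(1-x^2)\big(\alpha_+(1+x)+\alpha_-(1-x)\big),\\
B(y)&=\tfrac12(1-y^2)\big(\beta_+(1+y)+\beta_-(1-y)\big).
\end{split}
\end{equation}
These polynomials are positive on $(-1,1)$ and vanish at $\pm1$, with $A'(\pm1)=\mp2\alpha_\pm$ and $B'(\pm1)=\mp2\beta_\pm$.

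\begin{proposition}\label{propMetric}
The function
$$\phi(\mu)=\int_0^{x}\frac{\ell_\xi(\mu)}{A(\xi)}\,d\xi+\int_0^{y}\frac{k_\eta(\mu)}{B(\eta)}\,d\eta,\qquad\mu=\psi(x,y),$$
belongs to $\mS(\Delta)$, and
\begin{equation}\label{eqYS}
Y=\frac{A'\,\del_x+B'\,\del_y}{J},\qquad S(\phi)=-\frac{A''+B''}{J}.
\end{equation}
If the Futaki invariant \eqref{eqFut} of $\Delta$ vanishes, then $S(\phi)$ is constant.
\end{proposition}

\begin{proof}
\emph{The Hessian.} The integrands vanish at the upper limits, so
$$d\phi=\int_0^x\frac{d\ell_\xi}{A(\xi)}\,d\xi+\int_0^y\frac{dk_\eta}{B(\eta)}\,d\eta ,$$
where $d\ell_\xi$ and $dk_\eta$ are constant covectors on $\bR^2$. By \eqref{eqLines}, $d\ell_\xi=J\,dx$ at the points where $x=\xi$, and $dk_\eta=J\,dy$ where $y=\eta$. Differentiating once more,
$$G=J\left(\frac{dx^2}{A}+\frac{dy^2}{B}\right),\qquad H=\frac{A\,\del_x\otimes\del_x+B\,\del_y\otimes\del_y}{J}.$$
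So $G$ is positive definite, and in the coordinates $\mu$ its determinant is $1/(AB)$.

\emph{The boundary conditions.} By \eqref{eqLabels} and \eqref{eqAB}, $L_+L_-K_+K_-/(AB)$ is smooth and positive on $\Delta$. The residue of $\ell_\xi/A(\xi)$ at $\xi=\pm1$ is $\frac12L_\pm$. Hence the first integral in $\phi$ equals
$$\tfrac12L_+\log(1-x)+\tfrac12L_-\log(1+x)$$
up to a smooth function on $\Delta$. Since $L_\pm/(1\mp x)$ is smooth and positive, we may replace $\log(1\mp x)$ by $\log L_\pm$ here. The second integral is treated in the same way. Thus $\phi\in\mS(\Delta)$.

\emph{The curvature.} The divergence of a vector field $(u\,\del_x+v\,\del_y)/J$ is $(u_x+v_y)/J$. The $j$-th column of $H$ is the vector field $(A\psi^j_x\,\del_x+B\psi^j_y\,\del_y)/J$. As $\psi_{xx}=\psi_{yy}=0$, its divergence is $Y_j=(A'\psi^j_x+B'\psi^j_y)/J$. This is the first formula in \eqref{eqYS}, and taking the divergence again gives the second.

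\emph{The Futaki invariant.} The function $E=(S(\phi)-\bar S)J=-A''-B''-\bar SJ$ is affine in $(x,y)$ and has integral zero over $Q$. So $E=e_1x+e_2y$ for some constants $e_1,e_2$. If the Futaki invariant vanishes, then
$$0=\int_\Delta(S(\phi)-\bar S)\,\mu\,\vol=\int_Q(e_1x+e_2y)\,\psi(x,y)\,dx\,dy=\tfrac43\,(e_1m_1+e_2m_2).$$
Since $\det(m_1,m_2)=J(0,0)>0$, we get $E=0$.
\end{proof}

\subsection{Counting the Reeb vector fields}\label{ssCount}
Let $\mC$ be a strictly convex cone with $4$ facets in a $3$--dimensional space. The diagonals of a cross-section meet, so generators $v_1,\dots,v_4$ of its edges, in cyclic order, can be scaled to satisfy $v_1+v_3=v_2+v_4$. Take linear coordinates $(z_0,z_1,z_2)$ in which these generators are $(1,\pm1,0)$ and $(1,0,\pm1)$. Then $\mC=\{|z_1|+|z_2|\leq z_0\}$, and the labels are
\begin{equation}\label{eqNormal}
L_{\ep\delta}=\frac{z_0-\ep z_1-\delta z_2}{r_{\ep\delta}},\qquad \ep,\delta\in\{\pm1\},
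\end{equation}
for some $r_{\ep\delta}>0$. Each ray of $\mC^*_+$ contains exactly one vector
$$b=z_0+sz_1+tz_2,\qquad s,t\in(-1,1).$$
Below, sums run over the four pairs $(\ep,\delta)$. Define
$$h(s)=\frac{2s}{3-s^2},\qquad
P(t)=\frac{\sum\ep\,r_{\ep\delta}(1-\delta t)}{\sum r_{\ep\delta}(1-\delta t)},\qquad
R(s)=\frac{\sum\delta\,r_{\ep\delta}(1-\ep s)}{\sum r_{\ep\delta}(1-\ep s)} .$$

\begin{lemma}\label{lemEq}
We have $\mF_b=0$ if and only if
\begin{equation}\label{eqSystem}
h(s)=P(t)\qquad\text{and}\qquad h(t)=R(s).
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $(z_1,z_2)$, the vertices of $\Delta_b$ are $\big(\frac{\ep}{1+\ep s},0\big)$ and $\big(0,\frac{\delta}{1+\delta t}\big)$. Cut $\Delta_b$ into two triangles along the horizontal diagonal. The barycenters of both, and so that of $\Delta_b$, have first coordinate
$$\frac13\left(\frac1{1+s}-\frac1{1-s}\right)=\frac{-2s}{3(1-s^2)} .$$
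The midpoint of the edge $E_{\ep\delta}=\{L_{\ep\delta}=0\}$ has first coordinate $\frac{\ep-s}{2(1-s^2)}$, which exceeds this by $\frac{3\ep+s}{6(1-s^2)}$. The triangle with base $E_{\ep\delta}$ and apex at the origin has area $\frac12L_{\ep\delta}(0)\,\sigma(E_{\ep\delta})$, and $L_{\ep\delta}(0)=1/r_{\ep\delta}$. Hence
$$\sigma(E_{\ep\delta})=\frac{r_{\ep\delta}}{(1+\ep s)(1+\delta t)} .$$
The barycenters of $\Delta_b$ and $\del\Delta_b$ thus have the same first coordinate if and only if
$$\sum r_{\ep\delta}\,(3\ep+s)(1-\ep s)(1-\delta t)=0 .$$
As $(3\ep+s)(1-\ep s)=(3-s^2)(\ep-h(s))$, this says that $h(s)=P(t)$. The second coordinate gives $h(t)=R(s)$.
\end{proof}

\begin{lemma}\label{lemCount}
The system \eqref{eqSystem} has at least $1$ and at most $3$ solutions in $(-1,1)^2$.
\end{lemma}

\begin{proof}
The function $h$ is a diffeomorphism of $[-1,1]$, since $h(\pm1)=\pm1$ and $h'=2(3+s^2)/(3-s^2)^2$. On $[-1,1]$, the values of $P$ and $R$ are averages of $1$ and $-1$ with positive weights, so they lie in $(-1,1)$. The solutions correspond to the fixed points $s$ of
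$$f=h^{-1}\circ P\circ h^{-1}\circ R\colon[-1,1]\longrightarrow(-1,1),$$
and the intermediate value theorem provides one.

If $P$ or $R$ is constant, so is $f$, and the fixed point is unique. Otherwise both are M\"obius maps and $f'$ has no zero. We then use a classical argument of interval dynamics, see \cite{Sin}. The Schwarzian derivative $\Sch f=f'''/f'-\frac32(f''/f')^2$ vanishes on M\"obius maps and satisfies $\Sch(u\circ v)=(\Sch u\circ v)\,v'^2+\Sch v$. Here $\Sch h=18/(3+s^2)^2>0$, so $\Sch h^{-1}<0$ and $\Sch f<0$. Therefore
$$\big(|f'|^{-1/2}\big)''=-\tfrac12|f'|^{-1/2}\Sch f>0 .$$
A strictly convex function takes the value $1$ at most twice, so $f'=1$ at no more than two points. By Rolle's theorem $f$ has at most three fixed points.
\end{proof}

\subsection{The Wang--Ziller manifolds and the proof of Theorem~\ref{thmQuad}}
For coprime positive integers $p$ and $q$, the manifold $M^{1,1}_{p,q}=(S^3\times S^3)/S^1$ is the contact reduction of $S^7\subset\mathbb C^4$ by the circle with weights $(p,p,-q,-q)$. This gives its standard toric contact structure, the one considered in \cite{BGS2,Leg}. The moment cone is
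$$\{w\in\bR^4_{\geq0}\;|\;p(w_1+w_2)=q(w_3+w_4)\},$$
with labels $w_1,\dots,w_4$. It has the form \eqref{eqNormal} with $r_{+-}=r_{-+}=p$ and $r_{++}=r_{--}=q$.

\begin{proof}[Proof of Theorem~\ref{thmQuad}]
By Propositions~\ref{propDict} and~\ref{propMetric}, a vector $b\in\mC^*_+$ is the Reeb vector of a toric cscS metric if and only if $\mF_b=0$. By Lemma~\ref{lemUniq} this metric is unique. So the rays of toric cscS metrics correspond bijectively to the solutions of \eqref{eqSystem} (Lemma~\ref{lemEq}), and Lemma~\ref{lemCount} proves the first assertion.

For $M^{1,1}_{p,q}$ we have $P(t)=\kappa t$ and $R(s)=\kappa s$, where $\kappa=(p-q)/(p+q)$. So $s=t=c$ solves \eqref{eqSystem} when
$$c=0\qquad\text{or}\qquad c^2=3-\frac2\kappa=\frac{p-5q}{p-q}.$$
For $p>5q$ these are three distinct values in $(-1,1)$, and by Lemma~\ref{lemCount} there is no other solution.

It remains to compare the metrics. Let $b=z_0+c(z_1+z_2)$ for one of these values of $c$. In the affine coordinates $\mu_1=(1-c^2)(z_1+z_2)+c$ and $\mu_2=(1-c^2)(z_1-z_2)$, the labels of $\Delta_b$ are
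$$L_\pm=\frac{1\mp\mu_1}{q(1\mp c)},\qquad K_\pm=\frac{1-c\mu_1\mp\mu_2}{p(1-c^2)} .$$
Hence $\psi(x,y)=(x,\,y(1-cx))$ and $J=1-cx$. From \eqref{eqLabels} and \eqref{eqAB} we get $\alpha_\pm=q(1\mp c)^2$ and
$$A(x)=q\,(1-x^2)(1+c^2-2cx).$$
By \eqref{eqYS}, $Y_1=A'(x)/(1-cx)$ depends only on $x=\mu_1$. So the matrix \eqref{eqRic} is triangular, with eigenvalues
$$\rho=-\frac12\left(\frac{A'(x)}{1-cx}\right)'=3q-\frac{2q(1-c^2)}{(1-cx)^2}\qquad\text{and}\qquad\frac{\bar S}{2}-\rho .$$
These are constant if $c=0$, and $\rho$ is not constant if $c\neq0$. A transversal homothety only rescales them. Consequently every metric in the ray $c=0$ has constant Ricci eigenvalues, while no metric in a ray with $c\neq0$ does. No metric of the first ray can therefore be isometric to a metric of the second.
\end{proof}

\end{document}
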